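\documentclass[runningheads,envcountsame,envcountsect]{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Pref}{Pref}
\DeclareMathOperator{\Fac}{Fac}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\rev}{rev}
\DeclareMathOperator{\irr}{irr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\spn}{span}

\title{Complete Test Suites of Polynomial Size for Reversible and Nearly Reversible Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Complete Test Suites of Polynomial Size}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
The test suites of the W-method grow exponentially with the number of extra states allowed in the implementation. We show that, for weighted automata, the number of states can be replaced in the exponent by the amount of information that the implementation can erase. If it has $m$ states and $p$ inputs, and no word erases more than $k$ dimensions of its state space, then $p^{2k}\cdot\mathrm{poly}(p,m)$ words form both a state cover and a characterization set. The same words work for all such automata over all fields, and an exponential dependence on $k$ is necessary.

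In particular, weighted automata with invertible transition matrices have complete test suites of polynomial size. They can even be reconstructed from one run of polynomial length, without resets or equivalence queries. The test suites are obtained by random sampling. Their analysis rests on new hitting time bounds, one of which is sharp and holds for automata in a category.
\end{abstract}

\section{Introduction}

A test suite is \emph{complete} if every implementation from a given fault domain that passes it is equivalent to the specification. Such test suites allow a learning algorithm to answer its own equivalence queries. The standard construction is the W-method of Vasilevskii~\cite{Vas} and Chow~\cite{Chow}. Kocsis and Rot~\cite{KR} extended it to automata in monoidal closed categories, and so obtained complete test suites for weighted automata.

The main obstacle to using these test suites is their size. To reach implementation states at distance $k$ from those of the specification, the W-method tries all words of length $k$. For unrestricted implementations this cannot be avoided, since the extra states may form a combination lock. For permutation automata, on the other hand, random walks find every state in polynomial time~\cite{AKLLR,RS}. That argument counts states, so it does not apply to weighted automata: one of dimension $m$ may reach exponentially many vectors over a finite field, and infinitely many over the rationals.

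In this paper, we prove that the dimension can take the place of the number of states in such hitting time bounds. Our main contribution is a test suite whose size is polynomial in the dimension of the implementation, and exponential only in its \emph{deficiency}, the largest dimension of the kernel of a word. Deficiency zero means that all transition matrices are invertible. This is the case for generic weighted automata, for unitary dynamics, and for sampled continuous-time linear systems. We give two further applications. For an arbitrary specification, a reversible subautomaton of the implementation adds only a polynomial factor to the cost of the W-method. Moreover, one word of polynomial length identifies every reversible weighted automaton of a given size.

\paragraph{Related work.}
The completeness theorems of~\cite{KR}, and their extension to effectful automata~\cite{KKMR}, assume that a given set of words covers the states of the implementation; see also~\cite{VM}. We use this principle and supply small covers.

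The probabilistic construction of one word for all automata goes back to the universal traversal sequences of Aleliunas et al.~\cite{AKLLR}. Yannakakis and Lee~\cite{YL} used random constructions for testing finite state machines without resets. Rivest and Schapire~\cite{RS} learn permutation automata without counterexamples, whereas the general learning algorithm for weighted automata~\cite{BBBKV} uses equivalence queries. Hitting sets for algebraic branching programs~\cite{FS} evaluate linear combinations of many words at once. Our tests are single words.

The closest result in the linear setting is due to Petreczky and Bako~\cite{PB}, who show that a reversible switched linear system is determined by its response to one input. Their input runs through exponentially many mode sequences and undoes each of them, which requires knowledge about the system. Short controllable sequences for a \emph{given} system are studied in~\cite{MG}.

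Our first hitting time proof compares partial sums of sorted values, an idea familiar from Lov\'asz and Simonovits~\cite{LS}. Uniformity over all fields is obtained by combining double sampling~\cite{VC} with the counting argument of R\'onyai, Babai, and Ganapathy~\cite{RBG}, in the form given by Nelson~\cite{Nel}.

\paragraph{Outline.}
Section~\ref{sec:overview} recalls the W-method and states the main theorem. Section~\ref{sec:walks} contains the hitting time bounds, and Section~\ref{sec:universal} turns them into test suites. Section~\ref{sec:applications} gives the applications and a lower bound. The longer proofs are in the appendix.

\paragraph{Notation.}
We fix an alphabet $\Sigma$ with $p\ge2$ letters. The sets of prefixes and of contiguous factors of a word $z$ are $\Pref(z)$ and $\Fac(z)$; both contain the empty word $\eps$. Random letters are uniform and independent. Logarithms are to base two, and constants in $O$-notation are absolute.

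\section{Overview}\label{sec:overview}

\paragraph{Complete Test Suites.}
A \emph{weighted automaton} (WA) over a field $\K$ is a tuple $\A=(V,s_0,(A_a)_{a\in\Sigma},f)$, where $V$ is a finite-dimensional vector space, $s_0\in V$, and $A_a\colon V\to V$ and $f\colon V\to\K$ are linear. Its \emph{number of states} is $\dim V$. Put $A_\eps=1$ and $A_{wa}=A_aA_w$. The language of $s\in V$ is $L_\A(s)(w)=f(A_ws)$, and $L_\A=L_\A(s_0)$. A subspace is \emph{invariant} if every $A_a$ maps it into itself, and $\langle s\rangle$ denotes the least invariant subspace containing $s$.

We call $\A$ \emph{observable} if $L_\A(s)=0$ implies $s=0$. Equivalently, $\ker f$ contains no nonzero invariant subspace. It is \emph{minimal} if in addition $\langle s_0\rangle=V$. Every WA can be made minimal by passing to an invariant subspace and then to a quotient.

\begin{definition}
Let $C\subseteq\Sigma^*$ contain $\eps$.
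\begin{enumerate}
\item[(i)] $C$ is a \emph{state cover} for $\A$ if the vectors $A_us_0$ with $u\in C$ span $\langle s_0\rangle$.
\item[(ii)] $C$ is a \emph{characterization set} for $\A$ if $L_\A(s)|_C=0$ implies $L_\A(s)=0$.
\end{enumerate}
A set $T\subseteq\Sigma^*$ is \emph{complete} for a WA $\Sp$ with respect to a class $\U$ of WAs if $L_\Sp|_T=L_\M|_T$ implies $L_\Sp=L_\M$ for all $\M\in\U$.
\end{definition}

We write $S_a$ and $M_a$ for the transition maps of the specification $\Sp$ and the implementation $\M$, and $s_0$ and $t_0$ for their initial vectors.

\paragraph{The W-method.}
Given a state cover $P$ and a characterization set $W$ for $\Sp$, the W test suite of order $k$ is $P\cdot\Sigma^{\le k+1}\cdot W$. Its completeness rests on the following instance of the main theorem of~\cite{KR}. We include the short proof.

\begin{lemma}[Kocsis and Rot]\label{lem:kr}
Let $\Sp$ be observable with characterization set $W$, and let $C$ be a state cover for $\M$. If $\Sp$ and $\M$ agree on $C\cdot\Sigma^{\le1}\cdot W$, then $L_\Sp=L_\M$.
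\end{lemma}
\begin{proof}
Let $R=\spn\{(S_us_0,M_ut_0)\mid u\in C\}$ and take $(s,t)\in R$. The languages of $s$ and $t$ agree on $\Sigma^{\le1}\cdot W$. For each letter $a$, the cover provides a pair $(s',M_at)\in R$. The languages of $s'$ and $S_as$ agree on $W$, so $s'=S_as$. Thus $R$ is invariant. It contains $(s_0,t_0)$, and each of its pairs has equal outputs. \qed
\end{proof}

\paragraph{Bounding the Loss of Information.}
The W-method takes $C=P\cdot\Sigma^{\le k}$. We obtain a much smaller cover in terms of the following parameter.

\begin{definition}
The \emph{deficiency} of $\A$ is $\df(\A)=\max_{w\in\Sigma^*}\dim\ker A_w$. We call $\A$ \emph{reversible} if $\df(\A)=0$. For $m\ge1$ and $0\le k\le m$, the fault domain $\U_{m,k}$ consists of the WAs with at most $m$ states and deficiency at most $k$.
\end{definition}

The deficiency does not increase on passing to an invariant subspace (compare kernels) or to a quotient (compare cokernels).

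\begin{theorem}\label{thm:main}
For all $m$ and $k$ as above, there is a set $C\subseteq\Sigma^*$ of
\[ O\big(p^{2k+2}(k+1)^4m^5\log^2(pm)\big) \]
words which, over every field, is a state cover and a characterization set for every WA in $\U_{m,k}$. For $k=0$, one can take the prefixes of a single word of length $O(p^2m^4\log^2(pm))$.

Consequently, for every observable $\Sp$ with characterization set $W$, the test suite $C\cdot\Sigma^{\le1}\cdot W$ is complete for $\Sp$ with respect to $\U_{m,k}$.
\end{theorem}

The set is $C=\Sigma^{\le k}\cdot\Pref(z)$ for a random word $z$. Except with exponentially small probability, this one choice works for all automata simultaneously.

As an example, take the two-state WA of~\cite{KR} that computes the value of a binary numeral. It is reversible, with matrices
$\left(\begin{smallmatrix}1&0\\0&2\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}1&0\\1&2\end{smallmatrix}\right)$ over $\mathbb R$.
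A reversible implementation with $m$ states may need words of length $m-1$ in any state cover. To guarantee a cover, the W-method therefore uses $\Theta(2^m)$ tests. Theorem~\ref{thm:main} uses $O(m^4\log^2m)$.

\section{Random Walks on Automata}\label{sec:walks}

\subsection{Balanced Automata in a Category}

Let $\mathcal C$ be a category with finite limits and a fixed object $I$. Consider an object $Q$ with endomorphisms $\delta_a$ for $a\in\Sigma$. In the framework of~\cite{KR}, this is the transition structure of an automaton whose alphabet is the coproduct of $p$ copies of the tensor unit $I$. A \emph{state} is a morphism $x\colon I\to Q$. For a subobject $U$ of $Q$, we write $x\in U$ if $x$ factors through $U$, and $\delta_a^{-1}U$ for the pullback of $U$ along $\delta_a$.

Assume that the subobjects of $Q$ form a modular lattice of finite height $m$, and let $\rho(U)$ be the height of $U$. We call the automaton \emph{balanced} if
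\[ \sum_{a\in\Sigma}\rho(\delta_a^{-1}U)\le p\,\rho(U)\qquad\text{for all subobjects }U. \]
This holds whenever all $\delta_a$ are isomorphisms. Examples are reversible WAs and reversible automata on modules of finite length. For finite sets, the condition says that every state has exactly $p$ incoming transitions.

\begin{theorem}\label{thm:balanced}
Let the automaton be balanced, let $Z$ be a subobject, and let $x$ be a state that some word takes outside $Z$. Then the expected number of random letters that take $x$ outside $Z$ for the first time is at most $p\binom m2$.
\end{theorem}

\begin{remark}\label{rem:sharp}
The bound is attained. On $\{1,\dots,m\}$, let one letter swap $j$ and $j+1$ for odd $j<m$, let a second do so for even $j<m$, and let all others act trivially. Getting from $j$ to $j+1$ takes $pj$ steps on average, so getting from $1$ to $m$ takes $p\binom m2$. Thus the worst case for reversible WAs is exactly that for permutation automata.
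\end{remark}

\subsection{Weighted Automata of Bounded Deficiency}

If some letters are singular, a vector may be erased before it produces an output. We count this as a second way for the walk to stop.

\begin{theorem}\label{thm:deficiency}
Let $\A\in\U_{m,k}$ be observable. Start at any vector and apply random letters until the current vector is zero or has nonzero output. The expected number of letters is at most $192\,(k+1)^3m^3p^{k+1}$.
\end{theorem}

Intuitively, the proof follows a whole basis along a word. At most $k$ dimensions are ever lost, so the slow vectors of the transported basis nearly span the space of all slow vectors. By observability, one of them must then become much faster within $k+1$ letters. A variance estimate limits the size of this jump.

\begin{remark}
A bound on the kernels of single letters would not suffice. Take the example of Remark~\ref{rem:sharp} with two letters, and add the letter $j\mapsto\max(j-1,1)$. Its matrix has a one-dimensional kernel, but the walk now drifts downwards and needs exponential time to reach $m$.
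\end{remark}

\section{Test Suites from Universal Words}\label{sec:universal}

The preceding bounds concern one automaton at a time. Completeness requires a word that works for infinitely many automata at once.

\begin{definition}
A word $z$ is \emph{$(m,k)$-universal} if, over every field and for every observable $\A\in\U_{m,k}$, the subspace $\{s\mid L_\A(s)\text{ vanishes on }\Pref(z)\}$ has dimension at most $k$. We abbreviate $(m,0)$-universal to \emph{$m$-universal}.
\end{definition}

\begin{theorem}\label{thm:universal}
There is a length $\ell=O(p^{k+2}(k+1)^4m^5\log^2(pm))$ such that a random word of length $\ell$ is $(m,k)$-universal with probability at least $1-2^{-pm^2}$. For $k=0$, one can take $\ell=O(p^2m^4\log^2(pm))$.
\end{theorem}

Together with Lemma~\ref{lem:kr}, the next proposition now gives Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:cover}
If $z$ is $(m,k)$-universal, then $C=\Sigma^{\le k}\cdot\Pref(z)$ is a characterization set and a state cover for every $\A\in\U_{m,k}$.
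\end{proposition}
\begin{proof}
For the first claim, we may pass to the observable quotient of $\A$. Suppose that $s\ne0$ and $L_\A(s)|_C=0$, and put $U_j=\spn\{A_us\mid |u|\le j\}$. By universality, $\dim U_k\le k$. Since $\dim U_0=1$, this is impossible for $k=0$, and otherwise gives $U_j=U_{j+1}$ for some $j<k$. Then $U_j$ is a nonzero invariant subspace of $\ker f$, a contradiction.

For the second claim, let $g$ be a functional that vanishes on $A_us_0$ for all $u\in C$. Apply the first claim to $\A$ with output $g$ in place of $f$. It follows that $g$ vanishes on $\langle s_0\rangle$. \qed
\end{proof}

\section{Applications}\label{sec:applications}

\subsection{Arbitrary Specifications}

If the specification has large deficiency, so does every correct implementation. In that case we should only pay for what the implementation adds. Let $\rev(\A)$ be the sum of all subspaces $U$ with $A_aU=U$ for every $a$. This is the largest invariant subspace on which $\A$ is reversible. We call $\irr(\A)=\dim V-\dim\rev(\A)$ the number of \emph{irreversible states}.

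\begin{theorem}\label{thm:extra}
Let $\Sp$ be minimal, with state cover $P$ and characterization set $W$. Let $z$ be $m$-universal and $k\ge0$. Then
\[ P\cdot\Sigma^{\le k}\cdot\Fac(z)\cdot\Sigma^{\le1}\cdot W \]
is complete for $\Sp$ with respect to the WAs $\M$ that have at most $m$ states and satisfy $\irr(\M)\le\irr(\Sp)+k$.
\end{theorem}

This test suite contains the W test suite of order $k$, and its size is at most $|P|\,|W|\,p^k\cdot\mathrm{poly}(p,m)$. It covers, for instance, faults caused by any number of hidden counters or linear feedback registers that are driven by the visible state, provided that their own update maps are invertible.

The exponential factors in Theorems~\ref{thm:main} and~\ref{thm:extra} are unavoidable for every specification, by the usual lock argument.

\begin{proposition}\label{prop:lower}
Let $\Sp$ have $n$ states, let $k\ge1$, and let $m\ge n+k$. A test suite that is complete for $\Sp$ with respect to $\U_{m,\df(\Sp)+k}$, or with respect to the fault domain of Theorem~\ref{thm:extra}, contains all $p^{k-1}$ words of length $k-1$.
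\end{proposition}
\begin{proof}
The indicator function of such a word is the language of a WA with $k$ states. Its direct sum with $\Sp$ lies in both fault domains and differs from $\Sp$ on that word only. \qed
\end{proof}

\subsection{Learning without Equivalence Queries}

\begin{corollary}
Let $C$ be as in Theorem~\ref{thm:main}. For every $\A\in\U_{m,k}$, a minimal WA for $L_\A$ can be computed from the values of $L_\A$ on $C\cdot\Sigma^{\le1}\cdot C$, using a number of field operations polynomial in $p$ and $|C|$.
\end{corollary}
\begin{proof}
This is the usual Hankel construction. We may assume that $\A$ is minimal. Then $O(s)=L_\A(s)|_C$ is injective, and the known vectors $O(A_us_0)$, $u\in C$, span its image. The vectors $O(A_aA_us_0)$ are known too, so they determine $OA_aO^{-1}$. The initial vector is $O(s_0)$, and the output is the coordinate at $\eps$. \qed
\end{proof}

\subsection{Testing and Learning without Resets}

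Let $\Sp$ and $\M$ be inequivalent and reversible, with $n$ and $m$ states. Their difference is a reversible WA with $n+m$ states. By Theorem~\ref{thm:balanced}, a single random run exposes the fault after at most $p\binom{n+m}2$ letters on average. By Proposition~\ref{prop:cover}, a single run on an $(n+m)$-universal word always exposes it. A longer run even allows us to compute the implementation.

\begin{theorem}\label{thm:single}
Let $z$ be $m$-universal over $\Sigma$, and let $y$ be $(m+1)$-universal over $\Sigma\cup\{\#\}$. Define a morphism of words by $\varphi(\#)=z$ and $\varphi(a)=za$, and put $x=\varphi(y)z$. For every reversible $\A$ with at most $m$ states, over any field, a minimal WA for $L_\A$ can be computed from the values of $L_\A$ on $\Pref(x)$, using a number of field operations polynomial in $|x|$.
\end{theorem}

By Theorem~\ref{thm:universal}, we can take $|x|=O(p^4m^8\log^4(pm))$. The word $x$ is fixed before any output is seen.

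\section{Conclusion and Future Work}

For weighted automata with $m$ states and deficiency $k$, the worst-case size of a complete test suite is $p^{\Theta(k)}$, up to a factor polynomial in $p$ and $m$. In the reversible case, neither resets nor equivalence queries are needed for testing or learning.

Some questions remain. Our construction of universal words is randomized, and we do not know a deterministic one that runs in polynomial time. The exponent in Theorem~\ref{thm:main} is about twice that in Proposition~\ref{prop:lower}. Finally, we have assumed that outputs are observed exactly. A version that tolerates measurement errors would be needed for probabilistic and quantum systems.

\appendix

\section{Proofs for Section~\ref{sec:walks}}

\subsection{Proof of Theorem~\ref{thm:balanced}}

\paragraph{The expected times are bounded.}
Put $Z_0=Z$ and $Z_{j+1}=Z\wedge\bigwedge_a\delta_a^{-1}Z_j$. A state lies in $Z_j$ if and only if no word of length at most $j$ takes it outside $Z$. This descending chain stabilizes at $F_0=Z_m$, which is the greatest subobject $F\le Z$ with $F\le\delta_a^{-1}F$ for all $a$. Balance forces $\delta_a^{-1}F_0=F_0$.

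Call a state \emph{live} if it is not in $F_0$. The given state is live, successors of live states are live, and every live state can leave $Z$ within $m$ letters. Hence the expected time $h(x)$ to leave $Z$ is bounded on live states. We have $h(x)=0$ for $x\notin Z$, and
\begin{equation}\label{eq:harmonic}
\sum_a h(\delta_ax)=p\,(h(x)-1)\qquad\text{for live }x\in Z.
\end{equation}

\paragraph{A chain of slow subobjects.}
Fix $0<\eta<1$. Given $F_{i-1}\le Z$, let $\theta_i=\sup\{h(x)\mid x\notin F_{i-1}\}$. Stop if $\theta_i=0$. Otherwise $\theta_i\ge1$, and we choose $x_i\notin F_{i-1}$ with $h(x_i)\ge\theta_i-\eta$. Then $x_i\in Z$. Let $F_i\le Z$ be the least subobject above $F_{i-1}$ that contains $x_i$.

Suppose that the process stops with $\theta_{q+1}=0$. Put $r_i=\rho(F_i)-\rho(F_0)$ and $\omega_i=r_i-r_{i-1}$. The $\theta_i$ are nonincreasing, and $0<r_1<\dots<r_q\le m-1$ because $Z\ne Q$.

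\paragraph{Counting successors.}
Fix $1\le j\le q$. Give each pair $(i,a)$ with $1\le i\le j$ the weight $\omega_i$, so that the total weight is $pr_j$. For $1\le l\le j$, let $c_l$ be the weight of the pairs with $\delta_ax_i\in F_l$. We claim that
\begin{equation}\label{eq:count}
c_l\le pr_l\qquad\text{and}\qquad c_j\le pr_j-1.
\end{equation}
For a fixed $a$, start from $F_0$ and adjoin those $x_i$, $i\le j$, that lie in $\delta_a^{-1}F_l$, in increasing order of $i$. Before $x_i$ is adjoined, the current subobject is below $F_{i-1}$. By modularity, its height therefore rises by at least $\omega_i$. The result is below $\delta_a^{-1}F_l$, so these pairs have weight at most $\rho(\delta_a^{-1}F_l)-\rho(F_0)$. Summing over $a$ and using balance gives the first inequality. If $c_j=pr_j$, then every $\delta_ax_i$ with $i\le j$ lies in $F_j$. This gives $F_j\le\delta_a^{-1}F_j$ for all $a$, contrary to the maximality of $F_0$. The claim follows.

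Every live state $y$ satisfies
\[ h(y)\le\theta_{j+1}+\sum_{1\le l\le j,\ y\in F_l}(\theta_l-\theta_{l+1}). \]
We sum this over the weighted successors and apply~\eqref{eq:count}:
\[
\sum_{i\le j}\omega_i\sum_a h(\delta_ax_i)
\le pr_j\theta_{j+1}+\sum_{l\le j}c_l(\theta_l-\theta_{l+1})
\le p\sum_{i\le j}\omega_i\theta_i-(\theta_j-\theta_{j+1}).
\]
By~\eqref{eq:harmonic}, the left-hand side is at least $p\sum_{i\le j}\omega_i\theta_i-(1+\eta)pr_j$. Hence $\theta_j-\theta_{j+1}\le(1+\eta)pr_j$. Summing over $j$ gives $\theta_1\le(1+\eta)p\binom m2$. As $\theta_1$ is the supremum of $h$ over all live states, letting $\eta\to0$ finishes the proof. \qed

\subsection{Proof of Theorem~\ref{thm:deficiency}}

Let $d=\dim V$, and let $h(v)$ be the expected stopping time from $v$. By observability, every nonzero vector has nonzero output on some word of length less than $m$. Thus $H=\sup_v h(v)$ is finite, and we may assume $H\ge2$. If $h(v)>0$, then $v\ne0$ and $f(v)=0$. For every $v$, we have $h(v)\le1+\frac1p\sum_ah(A_av)$. For a random word $u$ of length $l$, it follows that
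\begin{equation}\label{eq:drift}
\E\,h(A_uv)\ge h(v)-l.
\end{equation}
For $0\le\theta<H$, put
\[ F_\theta=\spn\{v\mid h(v)>\theta\}\subseteq\ker f,\qquad J(\theta)=\dim F_\theta\ge1. \]

\paragraph{An extremal tuple.}
Call $X=(x_1,\dots,x_d)$ \emph{admissible} if it is the image of a basis of $V$ under some $A_w$. Then $A_uX$ is admissible for every $u$, and any $r$ entries of $X$ span a space of dimension at least $r-k$. Let $\Psi(X)=\sum_ih(x_i)^2$, and let $\Psi^*$ be the supremum of $\Psi$ over admissible tuples. We have
\begin{equation}\label{eq:sup}
\Psi^*\ge\int_0^H2\theta J(\theta)\,d\theta.
\end{equation}
Indeed, let $\sigma_i=\sup\{\theta\mid J(\theta)\ge i\}$, with $\sup\emptyset=0$. The integral equals $\sum_i\sigma_i^2$. For any $\eta>0$, we can successively choose $b_i$ outside the span of $b_1,\dots,b_{i-1}$ with $h(b_i)\ge\sigma_i-\eta$. The resulting basis is admissible, which proves~\eqref{eq:sup}.

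From now on, we fix an admissible $X$ with $\Psi(X)\ge\Psi^*-1$.

\paragraph{Short words change the times very little.}
Put $\Delta_i(u)=h(A_ux_i)-h(x_i)$. For a random word $u$ of a fixed length $l\le k+1$, the choice of $X$ and~\eqref{eq:drift} give
\[
1\ge\E\,\Psi(A_uX)-\Psi(X)=\sum_i\big(2h(x_i)\,\E\Delta_i(u)+\E\Delta_i(u)^2\big)\ge-2lmH+\sum_i\E\Delta_i(u)^2.
\]
Each word of length $l$ has probability $p^{-l}$. Therefore
\begin{equation}\label{eq:small}
\Delta_i(u)^2\le3(k+1)mHp^{k+1}\qquad\text{for all $i$ and all $u\in\Sigma^{\le k+1}$}.
\end{equation}

\paragraph{The slow entries nearly span the slow space.}
Let $N(\theta)$ be the number of indices $i$ with $h(x_i)>\theta$. These entries lie in $F_\theta$, so admissibility gives $N(\theta)\le J(\theta)+k$. Moreover, $\Psi(X)=\int_0^H2\theta N(\theta)\,d\theta$. Let $G=\{\theta\mid N(\theta)\ge J(\theta)\}$ and $\mu=\int_G2\theta\,d\theta$. Outside $G$ we have $N-J\le-1$, so~\eqref{eq:sup} yields
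\[ -1\le\int_0^H2\theta\big(N(\theta)-J(\theta)\big)\,d\theta\le k\mu-(H^2-\mu). \]
Hence $\mu\ge H^2/(2(k+1))$, and $G$ has length at least $\mu/(2H)\ge H/(4(k+1))$.

The functions $N$ and $J$ are nonincreasing, and their jumps cut $[0,H)$ into at most $2m$ intervals. So both are constant on some interval $(\alpha,\beta)\subseteq G$ with
\begin{equation}\label{eq:gap}
\beta-\alpha\ge\frac{H}{8(k+1)m}.
\end{equation}
On this interval, the nested spaces $F_\theta$ all equal one space $F$, and every $v\notin F$ has $h(v)\le\alpha$. The entries counted by $N$ there are those with $h(x_i)\ge\beta$, and there are at least $\dim F\ge1$ of them. Their span $U\subseteq F$ is thus nonzero and has dimension at least $\dim F-k$.

\paragraph{Some short word changes a time by a lot.}
Put $U_j=\sum_{|u|\le j}A_uU$. If $U_{k+1}\subseteq F$, then $U_j=U_{j+1}$ for some $j\le k$. This would be a nonzero invariant subspace of $\ker f$, which observability excludes. Hence there are an entry $x_i$ with $h(x_i)\ge\beta$ and a word $u\in\Sigma^{\le k+1}$ with $A_ux_i\notin F$. Then $|\Delta_i(u)|\ge\beta-\alpha$. Comparing~\eqref{eq:small} and~\eqref{eq:gap}, we obtain
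\[ \frac{H^2}{64(k+1)^2m^2}\le3(k+1)mHp^{k+1}, \]
which is the stated bound. \qed

\section{Proofs for Section~\ref{sec:universal}}

\subsection{Proof of Theorem~\ref{thm:universal}}

Let $\tau=pm^2$ if $k=0$, and $\tau=192(k+1)^3m^3p^{k+1}$ otherwise. In an observable WA from $\U_{m,k}$, the walk of Theorem~\ref{thm:deficiency} stops in expected time at most $\tau$ from every vector. For $k=0$, this is Theorem~\ref{thm:balanced} with $Z=\ker f$. By repeated use of Markov's inequality, the walk has not stopped after $2j\tau$ letters with probability at most $2^{-j}$. For a large absolute constant $c$, put
\[ N=\lceil c(k+1)pm^2\log(pm)\rceil,\qquad B=2\tau\lceil\log(2N(k+1))\rceil,\qquad\ell=NB. \]
This value of $\ell$ has the stated order.

\paragraph{Polynomials.}
Regard the entries of $p$ matrices $A_a$ of size $m\times m$, of a row vector $f$, and of column vectors $v_0,\dots,v_k$ as indeterminates. There are $\nu\le4pm^2$ of them. The polynomial $g_{w,j}=fA_wv_j$ has degree $|w|+2$, and its coefficients are nonnegative integers with sum $m^{|w|+1}$. By a \emph{point} we mean an assignment of values from some field to the indeterminates. A WA with at most $m$ states, together with $k+1$ of its vectors, gives a point after padding with zeros.

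\paragraph{Double sampling.}
Choose $2N$ independent random blocks $y_i^0,y_i^1\in\Sigma^B$, for $1\le i\le N$. For $b\in\{0,1\}^N$, define
\[ z_b=y_1^{b_1}\cdots y_N^{b_N},\qquad z_{b,i}=y_1^{b_1}\cdots y_{i-1}^{b_{i-1}}\,y_i^{1-b_i}. \]
Call $b$ \emph{isolated} if there is a point $\xi_b$ such that
\begin{enumerate}
\item[(i)] $g_{w,j}(\xi_b)=0$ for all $w\in\Pref(z_b)$ and all $j$, and
\item[(ii)] for every $i$, there are $w_i\in\Pref(z_{b,i})$ and $j_i$ with $g_{w_i,j_i}(\xi_b)\ne0$.
\end{enumerate}

Now choose $b$ at random as well, so that $z_b$ is uniform in $\Sigma^\ell$. Condition on $b$ and $z_b$, and suppose that $z_b$ is not universal. Fix an observable $\A\in\U_{m,k}$ and linearly independent vectors $v_0,\dots,v_k$ whose languages vanish on $\Pref(z_b)$. The unused blocks $y_i^{1-b_i}$ are still uniform.

For each $i$ and $j$, run $v_j$ through the first $i-1$ blocks of $z_b$, and then start the walk along $y_i^{1-b_i}$. By the choice of $B$, all $N(k+1)$ walks stop within their block with probability at least $1/2$. Suppose that they do. For a given $i$, not all $k+1$ walks can stop at zero, since $\dim\ker A_{z_{b,i}}\le k$. So one of them stops with nonzero output, and (ii) holds. We conclude that
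\begin{equation}\label{eq:double}
\Pr[z_b\text{ is not universal}]\le2\Pr[b\text{ is isolated}].
\end{equation}

\paragraph{Few strings are isolated.}
Fix all $2N$ blocks, and let $J\le2^N$ be the number of isolated strings. For each of them, choose witnesses as above and put $G_b=\prod_{i=1}^Ng_{w_i,j_i}$. Then $G_b(\xi_b)\ne0$. If $b'\ne b$ is isolated and first differs from $b$ at position $i$, then $z_{b,i}$ is a prefix of $z_{b'}$. Hence $G_b(\xi_{b'})=0$.

It follows that the $2^J$ subset sums of the $G_b$ are distinct integer polynomials: evaluation at $\xi_b$ shows whether $G_b$ occurs in the sum. Put $D=N(\ell+2)$. Each sum has degree at most $D$ and coefficients between $0$ and $2^Nm^D$. Counting such polynomials gives
\[ J\le(D+1)^\nu\log(2^Nm^D+1)\le(D+1)^{\nu+2}. \]
By~\eqref{eq:double}, the failure probability is at most $2^{1-N}(D+1)^{\nu+2}$. Finally, $\log(D+1)=O(\log c+(k+1)\log(pm))$. For sufficiently large $c$, the failure probability is therefore at most $2^{-N/2}\le2^{-pm^2}$. \qed

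\section{Proofs for Section~\ref{sec:applications}}

\subsection{Proof of Theorem~\ref{thm:extra}}

We first extend Proposition~\ref{prop:cover}, using the fact from linear control theory that feedback does not change the reachable subspace.

\begin{lemma}\label{lem:feedback}
Let $z$ be $m$-universal, and let $\M$ have state space $V$ of dimension at most $m$. Let $U$ be a subspace with $U+\im M_a=V$ for every $a$. Then $\sum_{v\in\Fac(z)}M_vU$ is the least invariant subspace containing $U$.
\end{lemma}
\begin{proof}
Choose a complement $U_a\subseteq U$ of $\im M_a$. Since $\dim U_a=\dim\ker M_a$, there is a linear map $E_a\colon V\to U_a$ that is injective on $\ker M_a$. Then $M'_a=M_a+E_a$ is invertible. A subspace containing $U$ is invariant for the $M_a$ if and only if it is invariant for the $M'_a$. Let $Y$ be the least such subspace.

Apply Proposition~\ref{prop:cover} to the maps $M'_a$, with each vector of $U$ as the initial vector. This gives $Y=\sum_{u\in\Pref(z)}M'_uU$. By induction on $|u|$, the space $M'_uU$ lies in the sum of the spaces $M_vU$ over the suffixes $v$ of $u$. Hence $Y\subseteq\sum_{v\in\Fac(z)}M_vU\subseteq Y$. \qed
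\end{proof}

\begin{proof}[Theorem~\ref{thm:extra}]
Let $\M$ lie in the fault domain and pass all tests. We may restrict $\M$ to $V=\langle t_0\rangle$. This does not increase $\irr(\M)$, because the letters act invertibly on $\rev(\M)\cap\langle t_0\rangle$. Put $R=\rev(\M)$ and $U_j=\spn\{M_ut_0\mid u\in P\cdot\Sigma^{\le j}\}$.

We first show that $\dim(U_0+R)/R\ge\irr(\Sp)$. On the vector space with basis $P$, define linear maps by $\alpha(u)=S_us_0$ and $\beta(u)=M_ut_0$. Then $\alpha$ is surjective and $\beta$ has image $U_0$. Suppose that $t=\beta(\lambda)$ lies in $R$, and put $s=\alpha(\lambda)$. By linearity, the tests show that $L_\Sp(s)$ and $L_\M(t)$ agree on $\Pref(z)\cdot\Sigma^{\le1}\cdot W$. The automaton on $\langle t\rangle\subseteq R$ with initial vector $t$ is reversible, so $\Pref(z)$ is a state cover for it. Lemma~\ref{lem:kr}, with initial vectors $s$ and $t$, gives $L_\Sp(s)=L_\M(t)$.

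Since $\Sp$ is observable, $M_wt\mapsto S_ws$ now extends to a linear surjection $\langle t\rangle\to\langle s\rangle$ that commutes with the letters. Every letter is surjective on $\langle t\rangle$, hence also on $\langle s\rangle$, and so $s\in\rev(\Sp)$. We have shown that $\beta^{-1}(R)\subseteq\alpha^{-1}(\rev(\Sp))$. Comparing codimensions gives the desired inequality.

Thus $U_0+R$ has codimension at most $k$ in $V$. The chain $U_j+R$ grows strictly until it is invariant, and it then equals $V$ because it contains $t_0$. Hence $U_k+R=V$. As $R\subseteq\im M_a$ for every $a$, Lemma~\ref{lem:feedback} applies to $U_k$. It shows that $P\cdot\Sigma^{\le k}\cdot\Fac(z)$ is a state cover for $\M$, and Lemma~\ref{lem:kr} gives $L_\Sp=L_\M$. \qed
\end{proof}

\subsection{Proof of Theorem~\ref{thm:single}}

We may assume that $\A$ is minimal. By Proposition~\ref{prop:cover}, the linear map $O(s)=L_\A(s)|_{\Pref(z)}$ is injective. Write $y=y_1\cdots y_r$ and $B_c=A_{\varphi(c)}$, so that $B_\#=A_z$ and $B_a=A_aA_z$. Let $s_j$ be the vector reached after $\varphi(y_1\cdots y_j)$, for $0\le j\le r$. In $x$, this prefix is followed by $z$. Hence all vectors $o_j=O(s_j)$ can be read off from the given values.

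We claim that, for each $c\in\Sigma\cup\{\#\}$, the vectors $s_{j-1}$ with $y_j=c$ span $V$. Let $g$ be a functional that vanishes on them. Consider the WA over $\Sigma\cup\{\#\}$ with state space $V\oplus\K$, initial vector $(s_0,0)$, and the second component as output, in which
\[ c\colon(s,\lambda)\mapsto(B_cs,\lambda+g(s)),\qquad e\colon(s,\lambda)\mapsto(B_es,\lambda)\quad(e\ne c). \]
It is reversible, has at most $m+1$ states, and outputs zero on $\Pref(y)$. By Proposition~\ref{prop:cover}, its language is zero. Comparing its outputs on $w$ and $wc$ shows that $g(B_ws_0)=0$ for every $w$. The span of the vectors $B_ws_0$ is invariant under $B_\#$, hence under $B_\#^{-1}$, and hence under each $A_a=B_aB_\#^{-1}$. It is therefore $V$. So $g=0$, which proves the claim.

In particular, the $o_j$ span $\widehat V=O(V)$. For each $c$, the equations $\widehat B_co_{j-1}=o_j$ for the indices with $y_j=c$ have a unique linear solution $\widehat B_c\colon\widehat V\to\widehat V$, namely $OB_cO^{-1}$. We find it by Gaussian elimination. The WA with state space $\widehat V$, initial vector $o_0$, transition maps $\widehat B_a\widehat B_\#^{-1}$, and the coordinate at $\eps$ as output is isomorphic to $\A$ via $O$. \qed

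\end{document}
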